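# A Short Proof of Cut Elimination for Grafted Hypersequents

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Kuznets and Lellmann that their grafted hypersequent calculus for the modal logic K5 enjoys cut elimination and is complete. The proof stays within the original calculus and consists of a soundness check, two maximal choices, and one induction on formulae. It needs no rule permutations, no auxiliary calculus, and no terminating proof search. A few more lines cover their calculi for KD5 and for shift reflexivity. As an independent complement, we give a compact syntactic cut elimination procedure for all four calculi.

## 1 Introduction

Modal logics containing the Euclideanness axiom

$$(\mathsf 5)\quad \Diamond\Box p\to\Box p$$

are a standard test for extensions of the sequent calculus. For K5, Kuznets and Lellmann [KL16] proposed *grafted hypersequents*, in which a sequent, the *trunk*, carries a hypersequent, the *crown*. Their main theorem [KL16, Thm. 4.13] states that the resulting calculus admits elimination of both of its cut rules and derives every theorem of K5. They offer two routes to cut-free completeness.

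- The *syntactic* route sorts derivations into layers, removes crown cuts by two shifting lemmata, and removes trunk cuts by a multicut argument with further permutations. Completeness then requires a simulation of the Hilbert system.
- The *semantic* route passes to a second calculus, in which weakening and contraction are shown admissible, and then to a third, a tableau calculus with three kinds of prefixes. A terminating saturation procedure yields countermodels, and closed tableaux are reordered and translated back.

Much of this work deals with one restriction: crown rules apply only when the trunk is empty. In this article, we use that restriction to divide the proof into two choices. Given an underivable grafted hypersequent, we first take a maximal trunk, *leaving the crown unchanged*. We then unbox the whole trunk into the crown in one step and take a maximal crown, *leaving the trunk empty*. The trunk and the maximal components of the crown are the worlds of a countermodel. Accessibility is read off the formulae in these worlds, so there is no need to record how or when a component arose.

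The proof for K5 is in Sections 2 and 3, and Section 4 extends it to the other three calculi of [KL16]. Section 5, on which nothing else depends, supplies a step-by-step transformation of derivations.

**Related Work.** The closest later argument is due to van der Giessen, Jalali, and Kuznets [GJK23], who prove semantic completeness of *layered sequent* calculi for K5 and several extensions. They use two kinds of crown components, a list of saturation conditions, and a termination theorem for proof search. Their calculi differ from those of [KL16], so a translation would also be needed to obtain the present theorem. Syntactic cut elimination for other calculi for K5 was proved by Brünnler [Brü09] for nested sequents and by Kushida [Kus26] for hypersequents with two sorts of components.

Our tools are classical. Countermodels built from maximal underivable sequents go back to Schütte [Sch60]; see [Tak18] for modal logics. Maximal underivable hypersequents appear in semantic proofs of cut admissibility such as Lahav's [Lah13], and Lemma 3.2 is an instance of that technique. The crown rules follow Restall's calculus for S5 [Res07], and our models have the familiar shape of a root and a cluster, as in [KL16, GJK23]. We also use the canonical accessibility relation [BdRV01] and Smullyan's uniform treatment of signed formulae [Smu68]. Section 5 uses substitution for the ancestors of a cut formula, in the manner of Curry and Belnap [Bel82]. Our contribution is to arrange these tools so that they apply to the grafted calculi directly. No result of [KL16] is assumed.

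**Preliminaries and Notation.** Formulae are built from variables and $\bot$ by $\wedge,\vee,\to,\Box$, with $\neg$ and $\Diamond$ as abbreviations. Kripke models $(W,R,\sigma)$ are defined as usual. The only fact about K5 that we need is that its theorems hold in all Euclidean models, i.e., models in which $uRv$ and $uRw$ imply $vRw$ [BdRV01].

A *signed formula* is $\mathsf TA$ or $\mathsf FA$. A world *realises* $\mathsf TA$ if $A$ is true there, and $\mathsf FA$ if $A$ is false there. It realises a collection of signed formulae if it realises each member. The following signed formulae are called *Boolean*, and each has a list of *cases*.

| Boolean formula | Cases | Boolean formula | Cases |
|---|---|---|---|
| $\mathsf T(A\wedge B)$ | $\{\mathsf TA,\mathsf TB\}$ | $\mathsf F(A\wedge B)$ | $\{\mathsf FA\},\ \{\mathsf FB\}$ |
| $\mathsf T(A\vee B)$ | $\{\mathsf TA\},\ \{\mathsf TB\}$ | $\mathsf F(A\vee B)$ | $\{\mathsf FA,\mathsf FB\}$ |
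| $\mathsf T(A\to B)$ | $\{\mathsf FA\},\ \{\mathsf TB\}$ | $\mathsf F(A\to B)$ | $\{\mathsf TA,\mathsf FB\}$ |
| $\mathsf T\bot$ | none | | |

By the truth tables,

$$\text{a world realises a Boolean }\alpha\text{ iff it realises some case of }\alpha.\tag{1}$$

## 2 A Grafted Hypersequent Calculus for K5

We recall the calculus in signed notation. The sequent $\Gamma\Rightarrow\Delta$ is written as the multiset of all $\mathsf TA$ for $A\in\Gamma$ and all $\mathsf FB$ for $B\in\Delta$. A comma denotes multiset union, and $\varepsilon$ is the empty sequent.

**Definition 2.1** (The calculus). A *grafted hypersequent* $t\parallel\mathcal H$ consists of a sequent $t$, the *trunk*, and a finite, possibly empty multiset $\mathcal H=s_1\mid\dots\mid s_n$ of sequents, the *crown*. The $s_i$ are its *components*. The calculus $\mathcal R_{\mathsf{K5}}$ has the following rules, where $\alpha$ is Boolean with cases $c_1,\dots,c_k$.

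*Trunk rules:*

$$\frac{}{t,\mathsf Tp,\mathsf Fp\parallel\mathcal H}\,\mathsf{Init}\qquad
\frac{t,c_1\parallel\mathcal H\quad\cdots\quad t,c_k\parallel\mathcal H}{t,\alpha\parallel\mathcal H}\,\mathsf{Bool}$$

$$\frac{t\parallel\mathcal H\mid\mathsf FA}{t,\mathsf F\Box A\parallel\mathcal H}\,\Box_R\qquad
\frac{t\parallel\mathcal H\mid s,\mathsf TA}{t,\mathsf T\Box A\parallel\mathcal H\mid s}\,\Box_L$$

together with weakening and contraction of formulae in the trunk.

*Crown rules:*

$$\frac{}{\varepsilon\parallel\mathcal H\mid s,\mathsf Tp,\mathsf Fp}\,\mathsf{Init}\qquad
\frac{\varepsilon\parallel\mathcal H\mid s,c_1\quad\cdots\quad\varepsilon\parallel\mathcal H\mid s,c_k}{\varepsilon\parallel\mathcal H\mid s,\alpha}\,\mathsf{Bool}$$

$$\frac{\varepsilon\parallel\mathcal H\mid\mathsf FA}{\varepsilon\parallel\mathcal H\mid\mathsf F\Box A}\,\mathsf K\qquad
\frac{\varepsilon\parallel\mathcal H\mid s,\mathsf TA}{\varepsilon\parallel\mathcal H\mid\mathsf T\Box A\mid s}\,\mathsf 5$$

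together with weakening and contraction, both of formulae within a component and of whole components, all with empty trunk.

The calculus $\mathcal R_{\mathsf{K5}}\mathsf{Cut}$ has in addition the rules

$$\frac{t,\mathsf FA\parallel\mathcal H\qquad t',\mathsf TA\parallel\mathcal H'}{t,t'\parallel\mathcal H\mid\mathcal H'}\,\mathsf{Cut_t}\qquad
\frac{\varepsilon\parallel\mathcal H\mid s,\mathsf FA\qquad\varepsilon\parallel\mathcal H'\mid s',\mathsf TA}{\varepsilon\parallel\mathcal H\mid\mathcal H'\mid s,s'}\,\mathsf{Cut_c}\ .$$

These are exactly the rules of [KL16, Figs. 1–3], with $\bot_L$ appearing as $\mathsf{Bool}$ for $k=0$. Weakening and contraction are the *structural* rules; the other rules of $\mathcal R_{\mathsf{K5}}$ are *logical*. Unless cuts are mentioned, *derivable* means derivable without cuts.

Inclusion between sequents always disregards multiplicities. The structural rules give:

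- **(S1)** If $t\subseteq t'$, then $t'\parallel\mathcal H$ is derivable from $t\parallel\mathcal H$.
- **(S2)** If every component of $\mathcal H$ is included in a component of $\mathcal H'$, then $\varepsilon\parallel\mathcal H'$ is derivable from $\varepsilon\parallel\mathcal H$.

We may therefore treat a trunk as a set, and a crown with empty trunk as a set of sets.

**Definition 2.2** (Refutability). A *grafted model* is a Kripke model whose worlds are a root $r$ and the elements of a set $C$ not containing $r$, such that all successors of worlds lie in $C$ and $C\times C\subseteq R$. It *refutes* $t\parallel\mathcal H$ if $r$ realises $t$ and each component of $\mathcal H$ is realised at some successor of $r$. A grafted hypersequent is *refutable* if some grafted model refutes it.

**Proposition 2.3** (Soundness). *Nothing derivable in $\mathcal R_{\mathsf{K5}}\mathsf{Cut}$ is refutable.*

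*Proof.* We show that if the conclusion of a rule is refutable, then so is some premiss. In particular, conclusions of rules without premisses are not refutable.

For the trunk rules and $\mathsf{Cut_t}$, the same model works. No world realises both $\mathsf Tp$ and $\mathsf Fp$, the structural rules are immediate, and $\mathsf{Bool}$ follows from (1). The rules $\Box_R$ and $\Box_L$ follow from the truth condition for $\Box$. For the cut, the root realises $\mathsf TA$ or $\mathsf FA$.

For the crown rules and $\mathsf{Cut_c}$, first make every world of $C$ a successor of the root. This does not change truth in $C$, and the trunk is empty, so the conclusion is still refuted. Now each component of a premiss only has to be realised somewhere in $C$. The non-modal rules are handled as before. For $\mathsf K$, if $\mathsf F\Box A$ is realised in $C$, then so is $\mathsf FA$. For $\mathsf 5$, if $\mathsf T\Box A$ is realised in $C$, then $\mathsf TA$ is realised throughout $C$. ∎

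## 3 Cut Elimination

It remains to refute every underivable grafted hypersequent. We begin with the passage from the trunk to the crown. For a set $u$ of signed formulae, put

$$u^\Box:=\{\mathsf TA:\mathsf T\Box A\in u\}.$$

For a finite set $r$ of signed formulae and a crown $\mathcal H$, let $\mathcal H_r$ be the crown with

- a component $r^\Box,s$ for each component $s$ of $\mathcal H$, counted with multiplicity, and
- a component $r^\Box,\mathsf FA$ for each $\mathsf F\Box A\in r$.

**Lemma 3.1** (Transfer). *The grafted hypersequent $r\parallel\mathcal H$ is derivable from $\varepsilon\parallel\mathcal H_r$.*

*Proof.* Move every displayed copy of $r^\Box$ into the trunk by $\Box_L$. Then remove the added components $\mathsf FA$ by $\Box_R$. The crown is now $\mathcal H$ and the trunk is included in $r$, so (S1) applies. ∎

Call a set $S$ of signed formulae *closed* if, whenever $A$ occurs in $S$ with either sign, $\mathsf TB,\mathsf FB\in S$ for every subformula $B$ of $A$.

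**Lemma 3.2** (Maximal crowns). *Let $S$ be finite and closed, and let $X$ be a maximal set of subsets of $S$ such that $\varepsilon\parallel X$ is underivable.*

*(a) Every subset of a member of $X$ belongs to $X$.*

*(b) If the components displayed in the conclusion of a logical crown inference belong to $X$, then so does the component displayed in one of its premisses.*

*Proof.* By maximality, $\varepsilon\parallel X\mid u$ is derivable for every $u\subseteq S$ outside $X$. If such a $u$ were included in a member of $X$, then (S2) would derive $\varepsilon\parallel X$. This proves (a).

If (b) failed, all premisses of the inference would be derivable with $X$ as the side hypersequent. Applying the rule and then (S2) would again derive $\varepsilon\parallel X$. ∎

**Proposition 3.3** (Countermodels). *Every underivable grafted hypersequent is refutable.*

*Proof.* Let $t\parallel\mathcal H$ be underivable, and let $S$ be a finite closed set containing its signed formulae. We make two choices.

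1. Let $r$ be a maximal subset of $S$ such that $t\subseteq r$ and $r\parallel\mathcal H$ is underivable. By Lemma 3.1, $\varepsilon\parallel\mathcal H_r$ is underivable.
2. Let $X$ be a maximal set of subsets of $S$ such that $X$ contains the components of $\mathcal H_r$ and $\varepsilon\parallel X$ is underivable.

Let $C$ be the set of maximal members of $X$, so that every member of $X$ extends to one of $C$. The worlds are the members of $C$ and the root $r$, which counts as a separate world even if it equals one of them as a set. Define

$$uRv\iff v\in C\text{ and }u^\Box\subseteq v,\qquad\qquad \sigma(p):=\{u:\mathsf Tp\in u\}.$$

This is a grafted model. Indeed, let $u,v\in C$ and $\mathsf T\Box A\in u$. By Lemma 3.2(a), $\{\mathsf T\Box A\}\in X$. By Lemma 3.2(b) for the rule $\mathsf 5$, we get $v\cup\{\mathsf TA\}\in X$, so $\mathsf TA\in v$ by maximality. Hence $uRv$.

We claim that *every world $u$ realises every $\alpha\in u$*. The proof is by induction on the size of $\alpha$.

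- *$\alpha$ is $\mathsf Tp$, $\mathsf F\bot$, or $\mathsf Fp$.* The first two are immediate. For the third, $u$ cannot also contain $\mathsf Tp$, because $\mathsf{Init}$ would derive $r\parallel\mathcal H$ if $u=r$, and $\varepsilon\parallel X$ if $u\in C$.
- *$\alpha$ is Boolean.* If $u=r$, then $r,c\parallel\mathcal H$ is underivable for some case $c$ of $\alpha$, since otherwise $\mathsf{Bool}$ and (S1) would derive $r\parallel\mathcal H$. If $u\in C$, then $u\cup c\in X$ for some case $c$, by Lemma 3.2(b). Either way, maximality gives $c\subseteq u$. The induction hypothesis and (1) apply.
- *$\alpha$ is $\mathsf T\Box A$.* Every successor of $u$ contains $\mathsf TA$, and so realises it.
- *$\alpha$ is $\mathsf F\Box A$.* It suffices to find a successor containing $\mathsf FA$. If $u=r$, extend the component $r^\Box\cup\{\mathsf FA\}$ of $\mathcal H_r$ to a member of $C$. If $u\in C$, Lemma 3.2 gives $\{\mathsf F\Box A\}\in X$ and then, by the rule $\mathsf K$, $\{\mathsf FA\}\in X$. Extend this to a member of $C$, which is a successor of $u$ because $C\times C\subseteq R$.

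By the claim, $r$ realises $t$. For each component $s$ of $\mathcal H$, the set $r^\Box\cup s\in X$ extends to some $v\in C$. Then $rRv$, and $v$ realises $s$. Thus the model refutes $t\parallel\mathcal H$. ∎

**Theorem 3.4** (Cut elimination and completeness). *Every grafted hypersequent derivable in $\mathcal R_{\mathsf{K5}}\mathsf{Cut}$ is derivable in $\mathcal R_{\mathsf{K5}}$. Moreover, for every theorem $A$ of $\mathsf{K5}$, the sequent $\Rightarrow A$ with empty crown is derivable in $\mathcal R_{\mathsf{K5}}$.*

*Proof.* A grafted hypersequent derivable with cuts is not refutable, by Proposition 2.3, and hence is derivable without cuts, by Proposition 3.3. Grafted models are Euclidean, so no root falsifies a theorem $A$ of K5. Thus $\Rightarrow A$ is not refutable, and Proposition 3.3 applies again. ∎

*Remark* 3.5. The distinction between "limbs" and "twigs" in [KL16], and between the two crown layers in [GJK23], is here just the question whether $r^\Box\subseteq v$. For example, start with $\Box p\Rightarrow\Box\Box p$. Then $\{\mathsf Tp,\mathsf F\Box p\}$ extends to a successor of the root. The rule $\mathsf K$ produces a second world containing $\mathsf Fp$. That world omits $\mathsf Tp$, so it is not a successor of the root, and transitivity fails as it should.

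## 4 Extensions and Modifications

The other calculi of [KL16] change either the trunk rules or the crown rules. Each change affects only a few lines of the proof.

### 4.1 A Calculus for KD5

The logic KD5 adds the axiom $\neg\Box\bot$ to K5. Its calculus $\mathcal R_{\mathsf{KD5}}$ adds the trunk rule

$$\frac{t\parallel\mathcal H\mid\mathsf TA}{t,\mathsf T\Box A\parallel\mathcal H}\,\Box_L^{\mathsf D}\ .$$

In all the calculi considered here, $\varepsilon\parallel\varepsilon$ is underivable: rules without premisses contain a formula, and no cut-free rule removes the last formula. Here the crown $\varepsilon$ consists of one empty component.

**Theorem 4.1.** *Theorem 3.4 holds for $\mathsf{KD5}$ and $\mathcal R_{\mathsf{KD5}}$.*

*Proof.* Require the root of a grafted model to have a successor. These models are serial and Euclidean, so they validate KD5. The new rule is sound, and giving the root more successors preserves the requirement. Hence Proposition 2.3 holds.

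If $r^\Box$ is non-empty, add it to $\mathcal H_r$ as a further component. In Lemma 3.1, this component is removed by applying $\Box_L$ to all its formulae but one and $\Box_L^{\mathsf D}$ to the last.

In Proposition 3.3, we then have $r^\Box\in X$. If $r^\Box$ is non-empty, this holds by construction. If it is empty, it follows from Lemma 3.2(a), since the underivability of $\varepsilon\parallel\varepsilon$ makes $X$ non-empty. Any member of $C$ extending $r^\Box$ is the required successor of the root. ∎

### 4.2 Calculi for Shift Reflexivity

The logics $\mathsf{KT}_\Box$ and $\mathsf{KDT}_\Box$ add the axiom $\Box(\Box A\to A)$ to K and KD. Their calculi arise from $\mathcal R_{\mathsf{K5}}$ and $\mathcal R_{\mathsf{KD5}}$ by replacing $\mathsf K$ and $\mathsf 5$ with

$$\frac{\varepsilon\parallel\mathcal H\mid\mathsf TA_1,\dots,\mathsf TA_n,\mathsf FB}{\varepsilon\parallel\mathcal H\mid s,\mathsf T\Box A_1,\dots,\mathsf T\Box A_n,\mathsf F\Box B}\,\mathsf K_n\qquad
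\frac{\varepsilon\parallel\mathcal H\mid s,\mathsf TA}{\varepsilon\parallel\mathcal H\mid s,\mathsf T\Box A}\,\mathsf{Ref}$$

for $n\ge0$. The second rule is called $\mathsf T$ in [KL16].

**Theorem 4.2.** *Theorem 3.4 holds for $\mathsf{KT}_\Box$ and $\mathsf{KDT}_\Box$ with their respective calculi.*

*Proof.* In Definition 2.2, replace $C\times C\subseteq R$ by reflexivity of $R$ on $C$. All successors are then reflexive, so the models validate $\mathsf{KT}_\Box$. In Proposition 2.3, $\mathsf{Ref}$ is sound by reflexivity. The rule $\mathsf K_n$ is sound because a world realising the component displayed in its conclusion has a successor in $C$ realising the one displayed in its premiss.

Lemmata 3.1 and 3.2 are unchanged. Proposition 3.3 used $\mathsf 5$ and $\mathsf K$ once each, and Lemma 3.2(b) for the new rules replaces these two steps. Let $u\in C$.

- If $\mathsf T\Box A\in u$, then $\mathsf{Ref}$ gives $u\cup\{\mathsf TA\}\in X$, so $\mathsf TA\in u$. Hence $uRu$.
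- If $\mathsf F\Box A\in u$, then $\mathsf K_n$ gives $u^\Box\cup\{\mathsf FA\}\in X$. This extends to a successor of $u$ containing $\mathsf FA$.

For $\mathsf{KDT}_\Box$, also make the changes in the proof of Theorem 4.1. ∎

## 5 Syntactic Cut Elimination

The proof above does not say how to rewrite a given derivation. We now give an independent procedure which does so for all four calculi. It needs neither layering nor multicut, and one substitution lemma serves both premisses of both cut rules. We write $\vdash$ for cut-free derivability. The first lemma lifts three operations on crowns through an arbitrary trunk.

**Lemma 5.1** (Lifting).

*(a) If $\vdash t\parallel\mathcal H$, $t\subseteq t'$, and each component of $\mathcal H$ is included in one of $\mathcal H'$, then $\vdash t'\parallel\mathcal H'$.*

*(b) Suppose $\mathsf{Cut_c}$ on $A$ is admissible. If $\vdash t\parallel\mathcal H\mid s,\mathsf FA$ and $\vdash t'\parallel\mathcal H'\mid s',\mathsf TA$, then $\vdash t,t'\parallel\mathcal H\mid\mathcal H'\mid s,s'$.*

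*(c) In the calculi with $\Box_L^{\mathsf D}$, if $\vdash t\parallel\mathcal H\mid\varepsilon$, then $\vdash t\parallel\mathcal H$.*

*Proof.* In (a), we may assume $t=t'$ by (S1). Use induction on the height of the derivation, or on the sum of the heights in (b).

If the trunks are empty, (a) is (S2) and (b) is the assumption. Part (c) also follows from (S2), since $\nvdash\varepsilon\parallel\varepsilon$ forces $\mathcal H$ to be non-empty.

Otherwise, some derivation ends in a trunk inference. Read upwards, such an inference can only add a component or add a formula to a component. Apply the induction hypothesis to its premisses and repeat the inference. For $\Box_L$ in (a), act on a component of $\mathcal H'$ that includes the original one. The only exception is $\Box_L$ acting on the displayed empty component in (c), which we simply replace by $\Box_L^{\mathsf D}$. ∎

Call a premiss of a cut *principal* if its cut-free derivation ends in a logical inference introducing the cut occurrence.

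**Lemma 5.2** (Substitution). *Fix a cut rule, a cut formula, and one derivable premiss $\mathcal G'$. If the conclusion is derivable whenever the other premiss is principal, then it is derivable whenever the other premiss is derivable.*

*Proof.* Write $\mathcal G'$ as $s',\beta\parallel\mathcal H'$ for a trunk cut, or as $\varepsilon\parallel\mathcal H'\mid s',\beta$ for a crown cut. Here $\beta$ is the cut occurrence. Let $\alpha$ be the same formula with the opposite sign.

Let $\mathcal G$ be derivable, with some occurrences of $\alpha$ marked. For a trunk cut, the marks are in the trunk. For a crown cut, they are in the crown and the trunk is empty. Obtain $\mathcal G^\circ$ by replacing each marked occurrence with $s'$ and adding $\mathcal H'$ to the crown. We show $\vdash\mathcal G^\circ$ by induction on the derivation of $\mathcal G$. Marking only the cut occurrence then proves the lemma.

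In the premisses of the last inference, mark the copies of the marked occurrences, including both copies in a contraction. The transformed premisses are derivable by the induction hypothesis.

Suppose the last inference is not a logical one introducing a marked occurrence. Then it becomes an instance of the same rule or a sequence of structural inferences. In particular, crown inferences keep their empty trunks, because an empty trunk contains no marks.

Otherwise, apply the last rule to the transformed premisses, so that $\alpha$ is introduced again. Only $\mathsf K_n$ can introduce several marked occurrences at once; in that case, first contract the corresponding formulae of its premiss to one. We now have a principal premiss, which can be cut against $\mathcal G'$ by assumption. The result differs from $\mathcal G^\circ$ only in repetitions, so Lemma 5.1(a) applies. ∎

**Theorem 5.3** (Syntactic cut elimination). *In each of the four calculi, cut-free derivations of the premisses of $\mathsf{Cut_t}$ or $\mathsf{Cut_c}$ can be transformed effectively into a cut-free derivation of the conclusion.*

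*Proof.* Use induction on the cut formula $A$, for both rules together. It suffices to treat two principal premisses. Indeed, Lemma 5.2 then allows a principal left premiss to be cut against any right premiss, and a second application allows any left premiss.

If $A$ is a variable, the conclusion is an instance of $\mathsf{Init}$. The case $A=\bot$ does not arise, since no logical rule introduces $\mathsf F\bot$. If $A$ has a binary main connective, cut the premisses of the two $\mathsf{Bool}$ inferences on the immediate subformulae and use Lemma 5.1(a).

If $A=\Box B$, cut the premisses of the two last inferences on $B$. This is a crown cut, admissible by the induction hypothesis and, when trunks are present, Lemma 5.1(b). Then finish as follows.

| Last inferences | Remaining step |
|---|---|
| $\Box_R$ and $\Box_L$ | none |
| $\Box_R$ and $\Box_L^{\mathsf D}$ | remove the empty component by Lemma 5.1(c) |
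| $\mathsf K$ and $\mathsf 5$ | add an empty component by weakening |
| $\mathsf K_m$ and $\mathsf{Ref}$ | apply $\mathsf{Ref}$ $m$ times and weaken |
| $\mathsf K_m$ and $\mathsf K_n$ | apply $\mathsf K_{m+n-1}$ |

Every step above is an explicit recursion on derivations. ∎

Applying the theorem repeatedly to a topmost cut removes all cuts from a derivation.

## 6 Conclusion

We have proved cut elimination for arbitrary grafted hypersequents, and cut-free completeness, for all four calculi of [KL16]. Keeping the crown fixed while maximising the trunk, and the trunk empty while maximising the crown, removes the need for permutations, auxiliary calculi, and proof search. The complexity bounds of [KL16] are separate consequences of cut-free completeness, and we have not reproved them.

**Future work.** Lemma 3.1 does not depend on the crown rules, and Lemma 3.2 uses only their general shape. It would be interesting to see whether iterating the transfer step handles the deeper trunks proposed in [KL16] for shift Euclideanness.
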